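\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Extrapolation from $A_\infty$ to $C_p$]{Extrapolation from $A_\infty$ to $C_p$ and the Coifman--Fefferman inequality for maximal singular integrals with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\in L^q(S^{d-1})$, $1<q\le\infty$, be nonzero with integral zero, and let $T_\Omega^*$ be the maximal singular integral with kernel $\Omega(x)/|x|^d$. We prove that, for $q'<p<\infty$, the inequality $\|T_\Omega^*f\|_{L^p(w)}\lesssim\|M_{q'}f\|_{L^p(w)}$ holds if and only if $w\in C_{p/q'}$. For $q=\infty$ this is Muckenhoupt's $C_p$ conjecture for rough kernels. Sufficiency comes from an extrapolation theorem: a sublinear operator that satisfies a size condition and the Coifman--Fefferman inequality for $A_\infty$ weights also satisfies that inequality for $C_p$ weights. An example shows that bilinear sparse domination alone does not imply this conclusion.
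\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge2$ and a function $\Omega$, homogeneous of degree zero, whose restriction to $S^{d-1}$ is integrable with integral zero. We are concerned with the operators
\[
T_\Omega f(x)={\rm p.v.}\int_{\R^d}\frac{\Omega(y)}{|y|^d}f(x-y)\,dy,\qquad
T^*_\Omega f(x)=\sup_{\epsilon>0}\Big|\int_{|y|>\epsilon}\frac{\Omega(y)}{|y|^d}f(x-y)\,dy\Big|.
\]
The classical theory \cite{CZ,DR} gives
\begin{equation}\label{Ls}
\|T_\Omega^*f\|_{L^s}\le C_{d,q,s}\|\Omega\|_{L^q(S^{d-1})}\|f\|_{L^s},\qquad 1<q\le\infty,\ 1<s<\infty.
\end{equation}
The principal value then exists almost everywhere, and $|T_\Omega f|\le T_\Omega^*f$. For $\Omega\in L\log L(S^{d-1})$, the weak type $(1,1)$ is due to Seeger \cite{Se} for $T_\Omega$ and to Lai \cite{Lai} for $T_\Omega^*$.

For a cube $Q$ and $1\le r<\infty$, write
\[
\av f_{r,Q}=\Big(\frac1{|Q|}\int_Q|f|^r\Big)^{1/r},\qquad M_rf(x)=\sup_{Q\ni x}\av f_{r,Q},
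\]
and omit $r$ when $r=1$. A family $\mathcal S$ of cubes is sparse if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. An operator $T$ has a $(1,u)$ sparse bound with constant $D_u$ if
\begin{equation}\label{sparse}
\Big|\int g\,Tf\Big|\le D_u\sup_{\mathcal S\ \rm sparse}\ \sum_{Q\in\mathcal S}\av f_Q\av g_{u,Q}|Q|
\end{equation}
for all bounded $f,g$ with compact support. For bounded $\Omega$, Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO} proved \eqref{sparse} for $T_\Omega$. For $T_\Omega^*$, Di Plinio, Hyt\"onen and Li \cite{DHL} obtained a version with $L^u$ averages of $f$. Tao and Hu \cite{TH} lowered these to $L\log\log L$ averages, and Wu \cite{Wu} reached $L^1$ averages.

\begin{theorem}[\cite{CCDO,Wu}]\label{thmsparse}
If $\Omega\in L^\infty(S^{d-1})$ and $1<u<\infty$, then $T_\Omega$ and $T_\Omega^*$ satisfy \eqref{sparse} with $D_u=C_d\,u'\|\Omega\|_{L^\infty(S^{d-1})}$.
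\end{theorem}

A principal use of such bounds is the inequality of Coifman and Fefferman \cite{CF},
\begin{equation}\label{CF}
\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)}.
\end{equation}
Let $[w]_{A_\infty}=\sup_Qw(Q)^{-1}\int_QM(w\chi_Q)$. For bounded $\Omega$, Li, P\'erez, Rivera-R\'{\i}os and Roncal \cite{LPRR} proved \eqref{CF} for $T_\Omega$ with $C\lesssim[w]_{A_\infty}^2$. Tao and Hu \cite[Theorem 3.2]{TH} obtained this bound for $T_\Omega^*$ with an additional term containing the $L\log\log L$ maximal function.

The condition $w\in A_\infty$ is not necessary for \eqref{CF}. For $1<p<\infty$, a weight $w$ belongs to $C_p$ if there are $C,\varepsilon>0$ such that
\[
w(E)\le C\Big(\frac{|E|}{|Q|}\Big)^{\varepsilon}\int_{\R^d}(M\chi_Q)^pw
\]
for every cube $Q$ and every measurable $E\subset Q$. Canto \cite{Ca} showed that this is equivalent to the finiteness of
\[
[w]_{C_p}=\sup_Q\ \int_QM(w\chi_Q)\Big/\int_{\R^d}(M\chi_Q)^pw .
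\]
Note that $[w]_{C_p}\le[w]_{A_\infty}$. Weights in $C_p$ need not be doubling, and they may vanish on open sets.

Muckenhoupt \cite{Mu} proved that $C_p$ is necessary for \eqref{CF} when $T$ is the Hilbert transform, and conjectured that it is sufficient. Sawyer \cite{Sa} extended the necessity to the system of Riesz transforms, and proved that $C_t$ with $t>p$ suffices for smooth kernels. The gap is real, since $C_p\ne\bigcup_{t>p}C_t$ \cite{KM}. Lerner \cite{Le2} characterized the weak type version of \eqref{CF}, and the conjecture for smooth kernels has been settled in a recent preprint of Lerner and Ombrosi \cite{LO}. For rough kernels, the best result known to us is the following theorem of Canto, Li, Roncal and Tapiola.

\begin{theorem}[\cite{CLRT}]\label{thmCLRT}
Let $\Omega\in L^\infty(S^{d-1})$, $1<p<t<\infty$ and $w\in C_t$. Then
\[
\|T_\Omega f\|_{L^p(w)}\le C_{d,p,t}\|\Omega\|_{L^\infty(S^{d-1})}(1+[w]_{C_t})^3\log({\rm e}+[w]_{C_t})\|Mf\|_{L^p(w)}.
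\]
\end{theorem}

The constant there tends to infinity as $t\to p$. Our first result identifies the weights exactly. It does so for each individual kernel, bounded or not, and it includes the maximal operator.

\begin{theorem}\label{main}
Let $1<q\le\infty$ and $q'<p<\infty$. Let $\Omega\in L^q(S^{d-1})$ be nonzero with integral zero. For a weight $w$, the following are equivalent:
\begin{itemize}
\item[(a)] $w\in C_{p/q'}$;
\item[(b)] $\|T^*_\Omega f\|_{L^p(w)}\le C\|M_{q'}f\|_{L^p(w)}$ for all bounded $f$ with compact support;
\item[(c)] $\|T_\Omega f\|_{L^p(w)}\le C\|M_{q'}f\|_{L^p(w)}$ for all such $f$.
\end{itemize}
When $q=\infty$, one has
\begin{equation}\label{quant}
\|T^*_\Omega f\|_{L^p(w)}\le C_{d,p}\|\Omega\|_{L^\infty(S^{d-1})}(1+[w]_{C_p})^2\|Mf\|_{L^p(w)}.
\end{equation}
\end{theorem}

Behind the sufficiency is a principle that requires neither regularity nor linearity. It settles Muckenhoupt's problem for every operator of singular integral size for which the $A_\infty$ inequality is available.

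\begin{theorem}\label{extrap}
Let $1\le r<\infty$. Let $T$ be a sublinear operator for which there is $A>0$ such that, for every cube $Q$,
\begin{equation}\label{size}
\|Tf\|_{L^\infty(Q)}\le A\av f_{r,9Q}\qquad\text{whenever $f$ vanishes outside } 9Q\setminus3Q.
\end{equation}
Suppose that, for every $p\in(r,\infty)$, the inequality
\begin{equation}\label{CFr}
\|Tf\|_{L^p(w)}\le C\|M_rf\|_{L^p(w)}
\end{equation}
holds for all $w\in A_\infty$, with $C$ depending on $w$ only through an upper bound for $[w]_{A_\infty}$. Then, for every $p\in(r,\infty)$, \eqref{CFr} holds for all $w\in C_{p/r}$, with $C$ depending on $w$ only through an upper bound for $[w]_{C_{p/r}}$.
\end{theorem}

Condition \eqref{size} holds for every $r$ as soon as $|Tf(x)|\lesssim\int|f(y)||x-y|^{-d}dy$ off the support of $f$. By the $A_\infty$ extrapolation theorem of \cite{CMP}, it is enough to assume \eqref{CFr} for a single $p$. Theorem \ref{main} shows that the class $C_{p/r}$ cannot be enlarged. The next result shows that \eqref{size} cannot be dropped. It also shows that Theorem \ref{main} does not follow from the sparse bounds of \cite{CCDO,DHL,TH,Wu} alone.

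\begin{proposition}\label{example}
Let $1<p<\infty$. There are a linear operator $V$ and a weight $w\in C_p$ with the following properties. The operator $V$ satisfies \eqref{sparse} with $D_u=u'$ for every $u>1$, and it satisfies \eqref{CF} for all exponents and all $A_\infty$ weights. Yet \eqref{CF} fails for $V$ on $L^p(w)$.
\end{proposition}

The obstacle is that the tails $\int(M\chi_Q)^pw$ accumulate along nested cubes that carry nearly the same mass of $f$. We use \eqref{size} to bound the first five generations below each stopping cube pointwise. Among the tops of the remaining trees, the mass of $f$ must drop geometrically. We estimate the sum of their tails by applying the same decomposition a second time and absorbing the error.

The use of Whitney cubes and Marcinkiewicz functions in this problem goes back to Sawyer \cite{Sa}. The local truncations $T(f\chi_{3J\setminus3P})$ come from Lerner's approach to sparse domination \cite{Le1}, and the weight in Proposition \ref{example} is modelled on those of \cite{KM,CLRT}. We claim nothing new for Calder\'on--Zygmund operators. We do not use \cite{LO} and have not compared the two proofs, so Subsection \ref{sectail} may overlap with it. The range $p\le r$ is not treated here.

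The following conventions apply below. Cubes are half-open, with sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $cQ$ is the concentric dilate of $Q$. A weight is a nonnegative locally integrable function that is not zero almost everywhere. Operators act on bounded functions with compact support. Sublinear means that $|T(f+g)|\le|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$ almost everywhere. We write $X\lesssim Y$ for $X\le CY$.

\section{A weighted estimate}

In this section $1\le r<p<\infty$, $\rho=p/r$ and $w\in C_\rho$, and implicit constants depend only on $d,p,r$. Put
\[
\tau(Q)=\int_{\R^d}(M\chi_Q)^\rho w .
\]
If $\tau$ is infinite on one cube, then $\|M_rf\|_{L^p(w)}=\infty$ for every $f\neq0$. We therefore assume that $\tau$ is finite. By Canto's reverse H\"older inequality \cite[Theorem 1.1]{Ca} and the definition of $[w]_{C_\rho}$, there is $c_{d,\rho}\ge1$ such that every $\kappa\ge c_{d,\rho}(1+[w]_{C_\rho})$ satisfies
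\begin{equation}\label{RH}
\av w_{1+1/\kappa,Q}\le\frac{4\tau(Q)}{|Q|},\qquad \int_QM(w\chi_Q)\le\kappa\,\tau(Q)
\end{equation}
for all cubes $Q$. Fix such a $\kappa$. The goal of this section is to deduce the weighted inequality from one unweighted estimate.

\begin{theorem}\label{key}
Let $s=2p(\kappa+1)$. Suppose that the sublinear operator $T$ satisfies \eqref{size} and
\begin{equation}\label{E}
\|\chi_{\{M_rf\le\lambda\}}Tf\|_{L^s}\le\Gamma\,\|\min(M_rf,\lambda)\|_{L^s}
\end{equation}
for all $f$ and all $\lambda>0$. Then
\[
\|Tf\|_{L^p(w)}\lesssim(A\kappa+\Gamma)\|M_rf\|_{L^p(w)}.
\]
\end{theorem}

Dividing $T$ by $A$, we take $A=1$. Since $s\ge2r$, \eqref{E} and the strong and weak type bounds for $M$ give
\begin{equation}\label{E2}
\|Tf\|_{L^s}\lesssim\Gamma\|f\|_{L^s},\qquad
\|\chi_{\{M_rf\le\lambda\}}Tf\|_{L^s}\lesssim\Gamma\lambda^{1-r/s}\|f\|_{L^r}^{r/s},
\end{equation}
with constants independent of $s$.

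Four lemmas prepare the proof. The first extends \eqref{E2} into the set where $M_rf$ is large. Given $f$ and $\mu>0$, take the Whitney decomposition of $O=\{M_rf>\mu\}$. For a Whitney cube $W$, let $W^*$ be the union of the boundedly many Whitney cubes that touch $W$, including $W$ itself. Define
\[
\widetilde Th=|T(h\chi_{\R^d\setminus W^*})|\ \text{ on each }W,\qquad \widetilde Th=|Th|\ \text{ on }\R^d\setminus O.
\]

\begin{lemma}\label{offdiag}
If $|h|\le|f|$, then $\|\widetilde Th\|_{L^s}\lesssim\Gamma\mu^{1-r/s}\|h\|_{L^r}^{r/s}$.
\end{lemma}

\begin{proof}
Off $O$ we have $M_rh\le\mu$, so \eqref{E2} controls $\widetilde Th$ there. Also $\widetilde T(h\chi_{\R^d\setminus O})=|T(h\chi_{\R^d\setminus O})|$, and $|h|\le\mu$ almost everywhere off $O$. The first bound in \eqref{E2} therefore controls this part of $h$. It remains to estimate $\widetilde Th$ on $O$ when $h$ is supported in $O$. By the $L^s$ continuity of $T$ and Fatou's lemma for the sum over $W$, we may assume that $h$ is supported in finitely many Whitney cubes.

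Select each of these cubes independently with probability $1/2$, and let $h_\omega$ be the restriction of $h$ to the selected cubes. For a Whitney cube $W$, let $\mathcal E_W$ be the event that no cube touching $W$ is selected. Its probability is at least $c_d>0$, and
\[
h\chi_{\R^d\setminus W^*}=2\,\mathbb E(h_\omega\mid\mathcal E_W).
\]
On $\mathcal E_W$, a cube that meets both $W$ and the support of $h_\omega$ has side $\gtrsim\ell(W)$. A fixed dilate of that cube then meets $\R^d\setminus O$. Hence $M_rh_\omega\le C\mu$ on $W$. Sublinearity and Jensen's inequality give
\[
\int_W(\widetilde Th)^s\le2^sc_d^{-1}\,\mathbb E\int_{W\cap\{M_rh_\omega\le C\mu\}}|Th_\omega|^s .
\]
Sum over $W$ and apply \eqref{E2} to $h_\omega$.
\end{proof}

Let $\D$ be the standard dyadic grid, and $\D(J)$ the family of dyadic cubes contained in $J$. A family $\C\subset\D$ is \emph{convex} if every dyadic cube lying between two members of $\C$ is a member. A \emph{tree} is a finite convex family with a largest member, called its \emph{top}. A finite convex family is a union of trees with pairwise disjoint tops. We shall use the following elementary fact about $R,R'\in\D$:
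\begin{equation}\label{geom}
3R\cap3R'\ne\emptyset\ \Longrightarrow\ 3R\subset3R'',
\end{equation}
where $R''$ is the ancestor of $R'$ with side length $4\max(\ell(R),\ell(R'))$.

From now on fix a bounded $f\ne0$ with compact support, and put
\[
F=|f|^r,\qquad d\nu=F\,dx,\qquad a_R=\av F_{3R},\qquad O_k=\{MF>2^k\},\qquad I=\int(MF)^\rho w .
\]
Then $I=\|M_rf\|_{L^p(w)}^p<\infty$ and $\sum_k2^{k\rho}w(O_k)\lesssim I$.

For $x\in R\in\D$, let $R_x$ be the child of $R$ containing $x$. For a finite family $\C\subset\D$, set
\[
Z_\C(x)=\bigcup_{R\in\C,\ R\ni x}(3R\setminus3R_x),\qquad \Phi_\C(x)=|T(f\chi_{Z_\C(x)})(x)|.
\]
The set $Z_\C(x)$ takes finitely many values, and the union defining it is disjoint. Thus
\begin{equation}\label{subadd}
\Phi_\emptyset=0,\qquad\Phi_{\C\cup\C'}\le\Phi_\C+\Phi_{\C'}\quad\text{if }\C\cap\C'=\emptyset.
\end{equation}
Since $3R\subset9R_x$, condition \eqref{size} gives
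\begin{equation}\label{single}
\Phi_{\{R\}}\lesssim a_R^{1/r}\chi_R .
\end{equation}

\begin{lemma}\label{tree}
Let $\T$ be a tree with top $J$, and suppose that $a_R\le\lambda^r$ for all $R\in\T$. Then $\|\Phi_\T\|_{L^s}\lesssim\Gamma\lambda|J|^{1/s}$.
\end{lemma}

\begin{proof}
The children of members of $\T$ that do not belong to $\T$ form a partition $\mathcal P$ of $J$. On $P\in\mathcal P$ we have $\Phi_\T=|T(f\chi_{3J\setminus3P})|$, and $a_P\le2^d\lambda^r$. Form $O$ and $\widetilde T$ from the function $f\chi_{3J}$ and the height $\mu=C_1\lambda$, where $C_1$ is a large constant.

Let $Q$ be a cube that meets $2P$ and is not contained in $3P$. Either $Q$ lies in the triple of a member of $\T$ of comparable size, or $|Q|\gtrsim|J|$. In both cases $\av{F\chi_{3J}}_Q\lesssim\lambda^r$. For large $C_1$ it follows that
\[
|O\cap2P|\le|\{M(F\chi_{3P})>C_1^r\lambda^r\}|\lesssim C_1^{-r}|P|.
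\]
Hence $\dist(x,\R^d\setminus O)\lesssim C_1^{-r/d}\ell(P)$ for $x\in P$. Fix $C_1$ so large that $W^*\subset3P$ for every Whitney cube $W$ meeting $P$. Then
\[
\Phi_\T\le\widetilde T(f\chi_{3J})+\widetilde T(f\chi_{3P})\quad\text{on }P.
\]
By Lemma \ref{offdiag},
\[
\|\Phi_\T\|_{L^s}\lesssim\Gamma\lambda^{1-r/s}\Big(\nu(3J)+\sum_{P\in\mathcal P}\nu(3P)\Big)^{1/s}\lesssim\Gamma\lambda|J|^{1/s}.\qedhere
\]
\end{proof}

We next decompose the grid. Call a family $\F\subset\D$ \emph{admissible} if it has these two properties:
\begin{itemize}
\item[(A1)] for each $l\in\mathbb Z$, the cubes $Q\in\F$ with $2^l<a_Q\le2^{l+1}$ are pairwise disjoint;
\item[(A2)] for each $l\in\mathbb Z$, no point lies in more than $N_d$ of the cubes $3Q$ with $Q\in\F$ and $2^l<\nu(3Q)\le2^{l+1}$.
\end{itemize}
Here $N_d$ is the dimensional constant produced in the next proof. Subfamilies of admissible families are admissible.

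\begin{lemma}\label{decomp}
The grid $\D$ is the disjoint union of a family $\C_0$ and convex families $\C_{k,i}$, $k\in\mathbb Z$, $i\ge0$, with the following properties.
\begin{itemize}
\item[(i)] $\sum_{R\in\C_0}a_R^\sigma\chi_R\le C_\sigma(MF)^\sigma$ for every $\sigma>0$.
\item[(ii)] Every $R\in\C_{k,i}$ satisfies $a_R\le2^{k-i+1}$ and lies in a maximal member of $\C_{k,i}$. The maximal members form a family $\J_{k,i}$, and each $J\in\J_{k,i}$ satisfies $a_J>2^{k-i}$ and $3J\subset O_k$.
\item[(iii)] For each $i$, the family $\bigcup_k\J_{k,i}$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
Put $m(R)=\sup\{a_{R'}:R\subset R'\in\D\}$. This number is positive and finite. It does not increase when $R$ is replaced by an ancestor, and it tends to $0$ along the ancestors of $R$. Say that $R$ has level $k$ if $2^k<m(R)\le2^{k+1}$. Let $P(R)$ be the largest dyadic cube of level $k$ containing such an $R$. Then $a_{P(R)}>2^k$, so $3P(R)\subset O_k$.

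Put $R$ into $\C_0$ if $\ell(R)>2^{-5}\ell(P(R))$. Otherwise define
\[
m'(R)=\max\{a_{R'}:\ R\subset R'\subset P(R),\ \ell(R')\le2^{-5}\ell(P(R))\}\le2^{k+1}.
\]
Put $R$ into $\C_0$ if $m'(R)=0$, and into $\C_{k,i}$ if $2^{k-i}<m'(R)\le2^{k-i+1}$.

A point lies in at most five cubes of $\C_0$ that have level $k$ and $a_R>0$, and these cubes lie in $O_k$. This proves (i). The monotonicity of $m$ and $m'$ shows that $\C_{k,i}$ is convex. It also shows that $a_J=m'(J)$ for every maximal member $J$. This proves (ii) and (A1).

For (A2), let $J\in\J_{k,i}$ and $J'\in\J_{k',i}$ satisfy $3J\cap3J'\ne\emptyset$, and let $\nu(3J)$ and $\nu(3J')$ lie in the same interval $(2^l,2^{l+1}]$. Put $P=P(J)$. Applying \eqref{geom} to $P$ and $J'$ gives
\[
3^d2^k|P|<\nu(3P)\le12^d\,2^{k'+1}\max(|P|,|J'|).
\]
Suppose that $k-k'\ge2d+1$. Then the maximum must be $|J'|$, so $2^k|P|<2^{2d+1}2^{k'}|J'|$. On the other hand, $\nu(3J')\le2\nu(3J)$ and (ii) give
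\[
2^{k'}|J'|<4\cdot2^k|J|\le2^{2-5d}\,2^k|P|.
\]
Together these say that $1<2^{3-3d}$, which is false. By symmetry $|k-k'|\le2d$. Hence $a_J\approx a_{J'}$, and so $|J|\approx|J'|$. A point lies in the triples of at most $N_d$ dyadic cubes of comparable size, which proves (A2).
\end{proof}

The last lemma turns unweighted estimates on trees into a weighted estimate in which the tails carry a small coefficient. We will apply it both to $\Phi$ and to another system of functions. Put $\gamma=d(\rho-1)>0$.

\begin{lemma}\label{forest}
Let $\C$ and $\J$ be finite families of dyadic cubes, with $\C$ convex and each of its members contained in a member of $\J$. Let $\Psi_{\C'}\ge0$, $\C'\subset\C$, be functions that satisfy \eqref{subadd} and $\Psi_{\{R\}}\le\Lambda\chi_R$. Let $1\le t\le 2p$, and suppose that
\[
\av{\Psi_\T}_{t(\kappa+1),Q}\le H\Lambda\qquad\text{for every tree $\T\subset\C$ with top $Q$.}
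\]
Then, with $U=\bigcup_{J\in\J}3J$, we have for every $n\in\mathbb N$
\[
\int\Psi_\C^t\,w\lesssim\Lambda^t(n+H)^t\Big(w(U)+\kappa2^{-n\gamma}\sum_{J\in\J}\tau(J)\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal W$ consist of the maximal dyadic cubes $W$ such that $3W\subset3J$ for some $J\in\J$. These cubes are disjoint, and every member of $\C$ lies in one of them.

Suppose that $W,W'\in\mathcal W$, $2W\cap2W'\ne\emptyset$ and $\ell(W')\le\ell(W)/16$. Then the triple of the parent of $W'$ lies in $3W$, contrary to the maximality of $W'$. Hence the cubes $2W$ have bounded overlap, and
\begin{equation}\label{f1}
\sum_Ww(2W)\lesssim w(U).
\end{equation}

Divide each $W$ into $2^{nd}$ equal dyadic cubes $S$. A point lies in at most $n$ members of $\C$ that are contained in no $S$. Therefore
\[
\Psi_\C\le n\Lambda\chi_U+\sum_S\Psi_{\C\cap\D(S)},
\]
and the term with index $S$ is supported in $S$. The family $\C\cap\D(S)$ is a union of trees with disjoint tops, so $\av{\Psi_{\C\cap\D(S)}}_{t(\kappa+1),S}\le H\Lambda$. H\"older's inequality and \eqref{RH} now give
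\begin{equation}\label{f2}
\int\Psi_\C^t\,w\lesssim(n\Lambda)^tw(U)+(H\Lambda)^t\sum_S\tau(S).
\end{equation}

Because $\rho>1$, the sum $\sum_{S\subset W}(M\chi_S)^\rho$ is bounded by a constant. Off $2W$ we have $M\chi_S\lesssim2^{-nd}M\chi_W$. Thus
\begin{equation}\label{f3}
\sum_{S\subset W}\tau(S)\lesssim w(2W)+2^{-n\gamma}\tau(W).
\end{equation}

Finally, fix $J\in\J$ and consider the cubes $W\subset3J$. Off $9J$ we have $M\chi_W\lesssim(|W|/|J|)M\chi_J$. Decomposing into annuli about $W$, we also have
\[
\int_{9J}(M\chi_W)^\rho w\lesssim|W|\inf_WM(w\chi_{9J}).
\]
Since the cubes $W$ are disjoint, \eqref{RH} gives
\[
\sum_{W\subset3J}\tau(W)\lesssim\tau(J)+\int_{9J}M(w\chi_{9J})\lesssim\kappa\,\tau(J).
\]
Combine this with \eqref{f1}--\eqref{f3}.
\end{proof}

\subsection{Proof of Theorem \ref{key}}

We use the following tail estimate, which is proved in the next subsection:
\begin{equation}\label{tail}
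\sum_{Q\in\F}a_Q^\rho\,\tau(Q)\lesssim\kappa I\qquad\text{for every admissible }\F.
\end{equation}

Take $L\in\mathbb N$ so large that $\Delta_L=[-2^L,2^L)^d$ contains the support of $f$. Let $\D_L$ be the finite convex family of dyadic cubes in $\Delta_L$ with side at least $2^{-L}$. The triple of each maximal member of $\D_L$ contains $\Delta_L$. Hence
\begin{equation}\label{split}
|Tf|\le\Phi_{\D_L}+\sum_{S\in\D,\ \ell(S)=2^{-L-1}}\chi_S|T(f\chi_{3S})|\qquad\text{on }\Delta_L .
\end{equation}

Call the last sum $G_L$, and let $S(x)$ be the cube of side $2^{-L-1}$ that contains $x$. By H\"older's inequality and \eqref{E2},
\[
\int G_L^pw\lesssim\Gamma^p\int\av f_{s,3S(x)}^p\av w_{1+1/\kappa,S(x)}\,dx .
\]
As $L\to\infty$, the integrand converges almost everywhere to $|f|^pw$. It is supported in a fixed cube $Q$. There it is dominated by $\|f\|_{L^\infty}^pM_{1+1/\kappa}(w\chi_{3Q})$, which is locally integrable by \eqref{RH} and the weak type of $M$. Therefore
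\begin{equation}\label{rem}
\limsup_{L\to\infty}\|G_L\|_{L^p(w)}\lesssim\Gamma\|f\|_{L^p(w)}\le\Gamma I^{1/p}.
\end{equation}

Put $h_{k,i}=2^{-(k-i)/r}\Phi_{\C_{k,i}\cap\D_L}$, which vanishes off $O_k$. By \eqref{subadd}, \eqref{single} and Lemma \ref{decomp}(i),
\begin{equation}\label{sumki}
\Phi_{\D_L}\lesssim(MF)^{1/r}+\sum_{i\ge0}2^{-i/r}\sum_k2^{k/r}h_{k,i}.
\end{equation}
Apply Lemma \ref{forest} to $\C_{k,i}\cap\D_L$ with $t=2p$, taking for $\J$ the cubes of $\J_{k,i}$ with side at least $2^{-L}$. There are finitely many of these because $O_k$ is bounded. By \eqref{single} and Lemma \ref{tree}, we may take $\Lambda\approx2^{(k-i)/r}$ and $H\approx\Gamma$. Summing over $k$ and using \eqref{tail} for $\bigcup_k\J_{k,i}$, we obtain
\[
\sum_k2^{k\rho}\int h_{k,i}^{2p}\,w\lesssim(n+\Gamma)^{2p}\big(1+\kappa^22^{i\rho-n\gamma}\big)I .
\]
Choose $n\approx\kappa+i$ such that $\kappa^22^{i\rho-n\gamma}\le1$. The function $H_i=\sup_k2^{k/(2r)}h_{k,i}$ then satisfies
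\[
\|H_i\|_{L^{2p}(w)}\lesssim(i+\kappa+\Gamma)I^{1/(2p)}.
\]
Moreover,
\[
\sum_k2^{k/r}h_{k,i}\le H_i\sum_k2^{k/(2r)}\chi_{O_k}\lesssim H_i\,(MF)^{1/(2r)}.
\]
By the Cauchy--Schwarz inequality, the $L^p(w)$ norm of the left side is $\lesssim(i+\kappa+\Gamma)I^{1/p}$. Summing over $i$ in \eqref{sumki} gives $\|\Phi_{\D_L}\|_{L^p(w)}\lesssim(\kappa+\Gamma)I^{1/p}$, uniformly in $L$. The theorem follows from \eqref{split} and \eqref{rem} on letting $L\to\infty$. \qed

\subsection{Proof of (\ref{tail})}\label{sectail}

Let $X_L$ be the supremum of the left side of \eqref{tail} over all admissible families whose cubes have side at least $2^{-L}$. It suffices to prove that $X_L\lesssim\kappa I$ for all $L$. Fix such a family $\F$, and define
\[
\beta_R=|R|^{-\rho}\sum_{Q\in\F,\ 3Q\subset3R}\nu(3Q)^\rho,\qquad R\in\D .
\]
Note that $\beta_R=0$ when $\ell(R)<2^{-L}$.

Given $x$ and $Q$, the smallest dyadic cube $R\ni x$ with $3Q\subset3R$ has $\ell(R)\lesssim\ell(Q)+\dist(x,Q)$. For this cube $M\chi_Q(x)\lesssim|Q|/|R|$. Hence
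\begin{equation}\label{t1}
\sum_{Q\in\F}a_Q^\rho\,\tau(Q)\lesssim\sum_{R\in\D}\beta_R\,w(R).
\end{equation}

By (A2) and $\rho>1$, for every point $y$ and every $z>0$,
\begin{equation}\label{t2}
\sum_{Q\in\F:\ y\in3Q,\ \nu(3Q)\le z}\nu(3Q)^{\rho-1}\lesssim z^{\rho-1}.
\end{equation}
Taking $z=\nu(3R)$ and integrating over $3R$ with respect to $\nu$, we find that
\begin{equation}\label{t3}
\beta_R\lesssim a_R^\rho .
\end{equation}
The function $\sum_{\ell(R)\ge2^{-L}}a_R^\rho\chi_R(x)$ is at most $C_{f,L}(1+|x|)^{-d\rho}$. Since $\tau$ is finite, \eqref{t1} and \eqref{t3} show that $X_L<\infty$.

We claim that if $\T$ is a tree with top $J$, and $a_R\le\lambda$ for all $R\in\T$, then
\begin{equation}\label{t4}
\sum_{R\in\T}\beta_R|R|=\sum_{Q\in\F,\ 3Q\subset3J}\nu(3Q)^\rho\sum_{R\in\T,\ 3Q\subset3R}|R|^{1-\rho}\lesssim\lambda^\rho|J|.
\end{equation}
The inner sum is $\lesssim|Q|^{1-\rho}$. By (A1), the cubes with $a_Q\le4^d\lambda$ therefore contribute at most a constant times
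\[
\sum_{3Q\subset3J,\ a_Q\le4^d\lambda}a_Q^\rho|Q|\lesssim\lambda^\rho|J|.
\]

Now let $3Q\subset3J$ and $a_Q>4^d\lambda$. Take $y\in3Q$ and any $R\in\T$ with $y\in3R$. By \eqref{geom}, $3Q\subset3R''$ for an ancestor $R''$ of $R$ with $|R''|=4^d\max(|Q|,|R|)$. Either $R''\in\T$ or $R''\supset J$. In both cases
\[
3^da_Q|Q|=\nu(3Q)\le3^d\lambda|R''|=12^d\lambda\max(|Q|,|R|).
\]
Since $a_Q>4^d\lambda$, the maximum is $|R|$. Let $v(y)$ be the least volume of a cube $R\in\T$ with $y\in3R$. We have shown that $\nu(3Q)\le12^d\lambda v(y)$. The inner sum in \eqref{t4} is $\lesssim v(y)^{1-\rho}$. By \eqref{t2}, these cubes $Q$ contribute at most a constant times
\[
\int_{3J}v(y)^{1-\rho}\sum_{Q\in\F:\ y\in3Q,\ \nu(3Q)\le12^d\lambda v(y)}\nu(3Q)^{\rho-1}\,d\nu(y)\lesssim\lambda^{\rho-1}\nu(3J)\lesssim\lambda^\rho|J|.
\]
This proves \eqref{t4}.

Put $\Psi_\C=\sum_{R\in\C}\beta_R\chi_R$. Estimate \eqref{t4} applies to every subtree of $\T$, so it is a Carleson packing condition. Let $M^\D$ denote the dyadic maximal operator. For $g\ge0$, the Carleson embedding and Doob's inequality give
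\[
\int\Psi_\T\,g=\sum_{R\in\T}\beta_R|R|\av g_R\lesssim\lambda^\rho\int_JM^\D g\lesssim\kappa\lambda^\rho|J|^{1/(\kappa+1)}\|g\|_{L^{1+1/\kappa}} .
\]
That is, $\av{\Psi_\T}_{\kappa+1,J}\lesssim\kappa\lambda^\rho$.

We can now apply Lemma \ref{forest} to the cubes of $\C_{k,i}$ with side at least $2^{-L}$. We take $t=1$, $\Lambda\approx2^{(k-i)\rho}$, $H\approx\kappa$, and an integer $n=n_i$ to be chosen. The cubes of $\bigcup_k\J_{k,i}$ with side at least $2^{-L}$ form one of the families that define $X_L$. Hence
\[
\sum_k\sum_{R\in\C_{k,i}}\beta_R\,w(R)\lesssim(n_i+\kappa)\big(2^{-i\rho}I+\kappa2^{-n_i\gamma}X_L\big).
\]
By \eqref{t3} and Lemma \ref{decomp}(i), the cubes of $\C_0$ contribute $\lesssim I$ to \eqref{t1}. Take $n_i=\lceil b\kappa\rceil+i$ with $b\ge1$. Summing over $i$ and taking the supremum over $\F$, we get
\[
X_L\le Cb\kappa\,I+Cb\kappa^22^{-b\kappa\gamma}X_L .
\]
For $b$ large, depending only on $d,p,r$, the coefficient of $X_L$ on the right is at most $1/2$ for all $\kappa\ge1$. Since $X_L<\infty$, we conclude that $X_L\lesssim\kappa I$. \qed

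\section{Proofs of Theorems \ref{main} and \ref{extrap}}

Two lemmas verify \eqref{E} for the operators of interest, and a third supplies the lower bound needed for necessity.

\begin{lemma}\label{fromsparse}
Let $s\ge2$ and $u=1+1/(2s)$. If $T$ satisfies \eqref{sparse}, then it satisfies \eqref{E} with $r=1$ and $\Gamma=C_d\,sD_u$.
\end{lemma}

\begin{proof}
Let $g$ vanish outside $\{Mf\le\lambda\}$. Only cubes meeting this set contribute to \eqref{sparse}. On each such cube $\av f_Q\le\min(Mf,\lambda)$. By sparseness,
\[
\Big|\int g\,Tf\Big|\le2D_u\int\min(Mf,\lambda)\,M_ug .
\]
Since $(s'/u)'\le2s$, we have $\|M_ug\|_{L^{s'}}\le C_d\,s\|g\|_{L^{s'}}$. The lemma follows by duality.
\end{proof}

\begin{lemma}\label{Lq}
Let $1<q\le\infty$, $r=q'$ and $s\ge2r$. Then $T_\Omega^*$ satisfies \eqref{E} with $\Gamma=C_{d,q,s}\|\Omega\|_{L^q(S^{d-1})}$. For $q=\infty$ one may take $C_{d,q,s}=C_d\,s^2$.
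\end{lemma}

\begin{proof}
The case $q=\infty$ follows from Theorem \ref{thmsparse} and Lemma \ref{fromsparse}. Let $q<\infty$, and allow constants to depend on $d,q,s$. Normalize so that $\|\Omega\|_{L^q}=1$ and $\lambda=1$. Put $G=\{M_rf\le1\}$ and
\[
f_0=f\chi_{\{|f|\le1\}},\qquad f_m=f\chi_{\{2^{m-1}<|f|^r\le2^m\}}\quad(m\ge1).
\]
By \eqref{Ls}, $\|T_\Omega^*f_0\|_{L^s}\lesssim\|\min(M_rf,1)\|_{L^s}$. The Calder\'on--Zygmund decomposition of $|f|^r$ at height $1$ gives
\[
\Sigma:=\int_{\{|f|>1\}}|f|^r\le2^d|\{M_rf>1\}|\le2^d\|\min(M_rf,1)\|_{L^s}^s .
\]
It therefore suffices to find $c>0$ such that
\begin{equation}\label{goal}
\|T_\Omega^*f_m\|_{L^s(G)}\lesssim2^{-cm}\Sigma^{1/s},\qquad m\ge1.
\end{equation}
We shall use the bound $\|f_m\|_{L^v}\lesssim2^{m(1/r-1/v)}\Sigma^{1/v}$, valid for $1\le v<\infty$.

Let $\Omega_m''$ be $\Omega\chi_{\{|\Omega|^q>2^m\}}$ minus its mean over the sphere, and let $\Omega_m'=\Omega-\Omega_m''$. Both have integral zero, and
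\[
\|\Omega_m'\|_{L^\infty}\lesssim2^{m/q},\qquad\|\Omega_m'\|_{L^q}\lesssim1,\qquad\|\Omega_m''\|_{L^u}\lesssim2^{m(1/q-1/u)}\quad(1\le u\le q).
\]
With $u=(2s)'\le q$, estimate \eqref{Ls} gives
\[
\|T^*_{\Omega_m''}f_m\|_{L^s}\lesssim2^{m(1/q-1/u+1/r-1/s)}\Sigma^{1/s}=2^{-m/(2s)}\Sigma^{1/s}.
\]

Next put $\lambda_m=2^{(1-m)/q}$. Then $|f_m|\le\lambda_m|f|^r$, so $Mf_m\le\lambda_m$ on $G$ and $\|f_m\|_{L^1}\le\lambda_m\Sigma$. The case of bounded kernels, at the exponent $2s$, and the weak type of $M$ give
\[
\|T^*_{\Omega_m'}f_m\|_{L^{2s}(G)}\lesssim2^{m/q}\lambda_m^{1-1/(2s)}\|f_m\|_{L^1}^{1/(2s)}\lesssim\Sigma^{1/(2s)}.
\]
For $v=(1+r)/2\in(1,r)$, estimate \eqref{Ls} gives
\[
\|T^*_{\Omega_m'}f_m\|_{L^v}\lesssim2^{-m(1/v-1/r)}\Sigma^{1/v}.
\]
Since $v<s<2s$, H\"older's inequality between the last two bounds gives geometric decay in $L^s(G)$. This proves \eqref{goal}.
\end{proof}

\begin{lemma}\label{lower}
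Suppose that $\Omega\ne0$. There are $\theta,c\in(0,1)$, depending only on $\Omega$ and $d$, with the following property. Let $E$ be a bounded set of positive measure, let $U_m=\{M\chi_E>\theta^m\}$, and let $N\in\mathbb N$. Then there are countably many pairwise disjoint sets $Y_j\subset U_{N+1}\setminus U_1$ such that
\[
\sum_j|T_\Omega\chi_{Y_j}(x)|^2\ge cN\qquad\text{for all }x\in U_1 .
\]
\end{lemma}

\begin{proof}
Put $K(z)=\Omega(z)|z|^{-d}$. By homogeneity, $K$ has a Lebesgue point $z_0$ with $|z_0|=1/2$ and $K(z_0)\ne0$. The sets $U_m$ are bounded, open and increasing. For $2\le m\le N+1$, divide each Whitney cube of $U_m$ into $2^{nd}$ equal cubes $S$, where $n$ is chosen below. The sets $Y_j$ are all the sets $S\setminus U_{m-1}$ obtained in this way.

Fix $x\in U_1$ and $m$, and put $\varrho=\dist(x,\R^d\setminus U_m)$. Let $S$ be the cube, among those of $U_m$, that contains $x-\varrho z_0$. Then $\ell(S)\approx2^{-n}\varrho$. The cube $S'=\varrho^{-1}(x-S)$ contains $z_0$ and has side $\approx2^{-n}$. Fix $n$ so large that every such cube lies in the unit ball and satisfies
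\[
\int_{S'}|K-K(z_0)|\le\tfrac14|K(z_0)||S'|.
\]

Some point at distance $\varrho$ from $x$ has $M\chi_E\le\theta^m$. Hence $E$ has density at most $C_d\theta^m$ in every cube of side at least $\varrho$ that meets $B(x,\varrho)$. If $\theta\le1/C_d$, the weak type of $M$ then gives
\[
|U_{m-1}\cap B(x,\varrho)|\lesssim\theta^{1-m}|E\cap B(x,C\varrho)|\lesssim\theta\varrho^d .
\]
Fix $\theta$ so small that this forces $|S\cap U_{m-1}|\le|S|/2$. By homogeneity, $T_\Omega\chi_{S\setminus U_{m-1}}(x)$ is the integral of $K$ over a subset of $S'$ of measure at least $|S'|/2$. Its modulus is therefore at least $|K(z_0)||S'|/4$. Each of the $N$ values of $m$ supplies one such term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extrap}]
By Theorem \ref{key}, it suffices to verify \eqref{E} for each $s\ge2r$. Given $f$ and $\lambda$, put
\[
v=\max(1,\lambda^{-r}M(|f|^r))^{1/2}.
\]
By the theorem of Coifman and Rochberg \cite{CR}, $v\in A_1$ with a constant depending only on $d$. Hence
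\[
w_0=v^{-2s/r}=\min(1,\lambda/M_rf)^s
\]
belongs to $A_{1+2s/r}$, and $[w_0]_{A_\infty}\le C_{d,r,s}$. The hypothesis, applied with the exponent $s$ and the weight $w_0$, gives
\[
\int_{\{M_rf\le\lambda\}}|Tf|^s\le\int|Tf|^sw_0\le C^s\int(M_rf)^sw_0=C^s\int\min(M_rf,\lambda)^s,
\]
with $C$ independent of $f$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=q'$ and $\rho=p/r$. By H\"older's inequality, $T_\Omega^*$ satisfies \eqref{size} with $A\lesssim\|\Omega\|_{L^q(S^{d-1})}$. Lemma \ref{Lq} and Theorem \ref{key} show that (a) implies (b). With $\kappa=c_{d,p}(1+[w]_{C_p})$, they also give \eqref{quant}. Clearly (b) implies (c).

Assume (c). We may suppose that $\tau(Q)=\int(M\chi_Q)^\rho w$ is finite for all cubes, since otherwise (a) is trivial. Let $E\subset Q$ have positive measure. Take $N$, $U_m$ and $Y_j$ as in Lemma \ref{lower}, and put $U=U_{N+1}$. Apply (c) to finite sums $\sum_j\pm\chi_{Y_j}$, which are bounded in modulus by $\chi_U$, and average over the signs. Almost every point of $E$ lies in $U_1$. Khintchine's inequality and monotone convergence therefore give
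\begin{equation}\label{nec}
N^{p/2}w(E)\le C_1\int(M\chi_U)^\rho w,
\end{equation}
where $C_1$ is independent of $E$ and $N$.

For $\delta>0$, define
\[
\omega(\delta)=\sup\{w(E)/\tau(Q):\ Q\text{ a cube},\ E\subset Q,\ |E|\le\delta|Q|\}\le1 .
\]
Let $D=C_d\theta^{-N-1}$ with $C_d$ large, and let $|E|\le\delta|Q|$ with $\delta\le1/D$. Then
\[
U\subset2Q,\qquad|U|\le D|E|,\qquad|\{M\chi_U>t\}|\le D|E|/t .
\]
Off $3Q$ we have $M\chi_U\lesssim D\delta\,M\chi_Q$. On $3Q$ we integrate over the level sets of $M\chi_U$ and use $\tau(3Q)\lesssim\tau(Q)$. Thus \eqref{nec} yields
\[
\omega(\delta)\le C_2N^{-p/2}\Big((D\delta)^\rho+\int_0^1t^{\rho-1}\omega(D\delta/t)\,dt\Big),\qquad\delta\le1/D,
\]
with $C_2$ independent of $N$.

Fix $N$ with $C_2N^{-p/2}\le1/8$, and then fix $\varepsilon\in(0,1/2]$ with $D^\varepsilon\le2$. For $\delta_1>0$, let $Z=\sup_{\delta\ge\delta_1}\delta^{-\varepsilon}\omega(\delta)$, which is finite. If $\delta\ge1/D$, then $\delta^{-\varepsilon}\omega(\delta)\le2$. If $\delta_1\le\delta\le1/D$, the last display gives $\delta^{-\varepsilon}\omega(\delta)\le\frac18(2+4Z)$. Hence $Z\le2$. As $\delta_1$ is arbitrary, $\omega(\delta)\le2\delta^\varepsilon$ for all $\delta$, which is (a).
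\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $Q_k=[-2^{-k-1},2^{-k-1})^d$ for $k\ge0$. For $k\ge1$, choose a cube $E_k\subset Q_k\setminus Q_{k+1}$ with
\[
|E_k|=\delta_k|Q_k|,\qquad\delta_k=4^{-d}\big(k\log^2(k+2)\big)^{-1/p}.
\]
Define
\[
Vf=\sum_{k\ge1}\log\frac1{\delta_k}\Big(\frac1{|Q_k|}\int_{Q_k}f\Big)\chi_{E_k},\qquad
w=\chi_{\R^d\setminus Q_0}+\sum_{k\ge1}|E_k|^{p-1}\chi_{E_k}.
\]

The family $\{Q_k\}$ is sparse, and $\delta^{1/u'}\log(1/\delta)\le u'$. H\"older's inequality on each $E_k$ therefore gives \eqref{sparse} with $D_u=u'$. For $v\in A_\infty$ we have
\[
v(E_k)\lesssim\delta_k^\varepsilon v(Q_k)\lesssim\delta_k^\varepsilon v(Q_k\setminus Q_{k+1}),
\]
with $\varepsilon>0$ and the constants controlled by $[v]_{A_\infty}$. Since the sets $E_k$ are disjoint, $\|Vf\|_{L^t(v)}\lesssim\|Mf\|_{L^t(v)}$ for all $0<t<\infty$.

To see that $w\in C_p$, it suffices to check that $|Q|\|w\|_{L^\infty(Q)}\lesssim\tau(Q)$, where now $\tau(Q)=\int(M\chi_Q)^pw$. If $Q\not\subset Q_0$, this holds because $w\le1$ and $w(3Q)\gtrsim|Q|$. If $Q\subset Q_0$, then $\tau(Q)\gtrsim|Q|^p$, which handles every $E_k$ with $|E_k|\le|Q|$. If $Q$ meets some $E_k$ with $|E_k|>|Q|$, then $w(3Q)\gtrsim|E_k|^{p-1}|Q|$.

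Finally, let $f_N=|Q_N|^{-1}\chi_{Q_N}$. Then $Mf_N(x)\lesssim|x|^{-d}$, so
\[
\int(Mf_N)^pw\lesssim1+\sum_k\delta_k^p\lesssim1,
\qquad\text{whereas}\qquad
\int|Vf_N|^pw\ge\sum_{k\le N}\delta_k^p\log^p\frac1{\delta_k}\to\infty .\qedhere
\]
\end{proof}

We close with some consequences. Theorem \ref{key} and Lemma \ref{fromsparse} give the following criterion.

\begin{corollary}
Let $T$ be a sublinear operator that satisfies \eqref{size} with $r=1$ and has a $(1,u)$ sparse bound for every $u\in(1,2)$. Then \eqref{CF} holds for all $1<p<\infty$ and all $w\in C_p$.
\end{corollary}

This applies to the Bochner--Riesz operator at the critical index $(d-1)/2$, whose kernel is $O(|x|^{-d})$ and whose sparse bounds are in \cite{CCDO}. It also applies to the maximal truncations of Calder\'on--Zygmund convolution kernels with a polynomial phase, whose sparse bounds are in \cite{KL}.

Theorem \ref{main} shows that the admissible weights do not depend on the kernel. For example, if \eqref{CF} holds for a single Riesz transform and some $1<p<\infty$, then it holds on the same space $L^p(w)$ for $T_\Omega^*$ with every bounded $\Omega$. Combining Theorem \ref{main} with the inequality $\int(MF)^\rho w\lesssim\int F^\rho Mw$ of Fefferman and Stein \cite{FS}, we also obtain a two-weight estimate with no iterate of $M$.

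\begin{corollary}
Let $1<q\le\infty$, $\Omega\in L^q(S^{d-1})$, $q'<p<\infty$ and $w\in C_{p/q'}$. Then, for all bounded $f$ with compact support,
\[
\int_{\R^d}(T_\Omega^*f)^pw\le C\int_{\R^d}|f|^pMw,
\]
where $C$ depends only on $d$, $p$, $q$, $\|\Omega\|_{L^q(S^{d-1})}$ and $[w]_{C_{p/q'}}$.
\end{corollary}

\begin{thebibliography}{99}
\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{On singular integrals}, Amer. J. Math. 78 (1956), 289--309.
\bibitem{Ca} J. Canto, \emph{Sharp reverse H\"older inequality for $C_p$ weights and applications}, J. Geom. Anal. 31 (2021); arXiv:1811.05209.
\bibitem{CLRT} J. Canto, K. Li, L. Roncal and O. Tapiola, \emph{$C_p$ estimates for rough homogeneous singular integrals and sparse forms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021), 1131--1168.
\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.
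\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.
\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE 10 (2017), 1255--1284.
\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \emph{Extrapolation from $A_\infty$ weights and applications}, J. Funct. Anal. 213 (2004), 412--439.
\bibitem{DHL} F. Di Plinio, T. P. Hyt\"onen and K. Li, \emph{Sparse bounds for maximal rough singular integrals via the Fourier transform}, Ann. Inst. Fourier 70 (2020), 1871--1902.
\bibitem{DR} J. Duoandikoetxea and J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. 84 (1986), 541--561.
\bibitem{FS} C. Fefferman and E. M. Stein, \emph{Some maximal inequalities}, Amer. J. Math. 93 (1971), 107--115.
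\bibitem{KM} L. Kahanp\"a\"a and L. Mejlbro, \emph{Some new results on the Muckenhoupt conjecture concerning weighted norm inequalities connecting the Hilbert transform with the maximal function}, Proceedings of the second Finnish--Polish summer school in complex analysis (Jyv\"askyl\"a, 1983), 53--72.
\bibitem{KL} B. Krause and M. T. Lacey, \emph{Sparse bounds for maximally truncated oscillatory singular integrals}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 415--435.
\bibitem{Lai} X. Lai, \emph{Weak $(1,1)$ estimate for maximal truncated rough singular integral operator}, arXiv:2508.17737.
\bibitem{Le1} A. K. Lerner, \emph{A weak type estimate for rough singular integrals}, Rev. Mat. Iberoam. 35 (2019), 1583--1602.
\bibitem{Le2} A. K. Lerner, \emph{A characterization of the weighted weak type Coifman--Fefferman and Fefferman--Stein inequalities}, Math. Ann. 378 (2020), 425--446.
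\bibitem{LO} A. K. Lerner and S. Ombrosi, \emph{The $C_p$ conjecture of Muckenhoupt}, arXiv:2610.34099.
\bibitem{LPRR} K. Li, C. P\'erez, I. P. Rivera-R\'{\i}os and L. Roncal, \emph{Weighted norm inequalities for rough singular integral operators}, J. Geom. Anal. 29 (2019), 2526--2564.
\bibitem{Mu} B. Muckenhoupt, \emph{Norm inequalities relating the Hilbert transform to the Hardy--Littlewood maximal function}, Functional analysis and approximation (Oberwolfach, 1980), Birkh\"auser, 1981, 219--231.
\bibitem{Sa} E. T. Sawyer, \emph{Norm inequalities relating singular integrals and the maximal function}, Studia Math. 75 (1983), 253--263.
\bibitem{Se} A. Seeger, \emph{Singular integral operators with rough convolution kernels}, J. Amer. Math. Soc. 9 (1996), 95--105.
\bibitem{TH} X. Tao and G. Hu, \emph{A bilinear sparse domination for the maximal singular integral operators with rough kernels}, arXiv:2305.07832.
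\bibitem{Wu} Y. Wu, \emph{Sparse bounds for maximal rough singular integrals}, arXiv:2609.03751.
\end{thebibliography}
\end{document}
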